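\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\caA}{{\mathcal A}}
\newcommand{\caH}{{\mathcal H}}
\newcommand{\caP}{{\mathcal P}}
\newcommand{\caR}{{\mathcal R}}
\newcommand{\caT}{{\mathcal T}}
\newcommand{\caU}{{\mathcal U}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\bbR}{{\mathbb R}}
\newcommand{\Uo}{{\mathrm U}(1)}
\newcommand{\PDz}{\mathcal{PD}_0(G)}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{A short proof of Ogata's theorem on\\ $2$-d Fermionic SPT with CRT symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Ogata's index of two-dimensional Fermionic SPT phases is built from two copies of the cochains expected from invertible field theory. She proved that the two copies can be made equal when the interaction has a CRT symmetry. We give a short proof of this theorem. The unitaries that define the index are normalized so that the two copies agree exactly, and no coboundary has to be computed.
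\end{abstract}

\section{Introduction}

Symmetry protected topological (SPT) phases, which go back to Gu and Wen \cite{GW}, classify symmetric Hamiltonians with a unique gapped ground state that become trivial once the symmetry is ignored. For Fermions on $\bbZ^2$ with an on-site action of a finite group $G$, Ogata \cite{2df} constructed an invariant of these phases. We begin with the set in which it takes values.

Let $a:G\to\bbZ_2=\{0,1\}$ be a homomorphism, and put
\[
\epsilon_g:=(-1)^{a(g)}\epsilon,\qquad \epsilon=\pm1,\quad g\in G.
\]
For $A=\bbZ_2$ or $\Uo$, let $g$ act on $A\oplus A$ by exchanging the summands when $a(g)=1$, and let $d_a$ be the coboundary operator of this module. We write the two components of a cochain $x$ as $x^\epsilon$, or $x^\pm$. Consider the triples $(c,\kappa,a)$ with $c\in C^3(G,\Uo\oplus\Uo)$, $\kappa\in C^2(G,\bbZ_2\oplus\bbZ_2)$ and
\[
d_a\kappa=0,\qquad
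(d_ac)^\epsilon(g,h,k,f)=(-1)^{\kappa^\epsilon(g,h)\,\kappa^{\epsilon_{gh}}(k,f)}.
\]
The set $\PDz$ is obtained by identifying $(c_1,\kappa_1,a)$ with $(c_2,\kappa_2,a)$ whenever $\kappa_2=\kappa_1+d_am$ and
\[
c_2^\epsilon(g,h,k)=
(-1)^{\kappa_1^\epsilon(g,h)\,m^{\epsilon_{gh}}(k)+m^\epsilon(g)\,\kappa_2^{\epsilon_g}(h,k)}
\,(c_1\cdot d_as)^\epsilon(g,h,k)
\]
for some $m\in C^1(G,\bbZ_2\oplus\bbZ_2)$ and $s\in C^2(G,\Uo\oplus\Uo)$.

Our setting is that of \cite{2df}. Every site of $\bbZ^2$ carries the same even number of Majorana operators. Those in $X\subset\bbZ^2$ generate the $C^*$-algebra $\caA_X$, and $\Theta$ is the grading of $\caA:=\caA_{\bbZ^2}$. The on-site action of $g$ on the region $X$ is $\beta_g^X$, and $\beta_g^U$ is the action on $\{y\ge1\}$. The automorphism $\tau$ shifts the Majorana operators on the $x$-axis by one step, and $\omega^{(0)}$ is the reference product Fock state. Finally, $\caP_{SL\beta}$ consists of the $\beta$-invariant interactions with a unique gapped ground state that are connected to the trivial interaction by a gapped path \cite[Definition 1.4]{2df}.

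\begin{thm}[Ogata \cite{2df}]
Each $\Phi\in\caP_{SL\beta}$ has an index $\caT_\Phi\in\PDz$, which depends only on the SPT phase of $\Phi$.
\end{thm}

The definition of $\caT_\Phi$ is recalled in Section \ref{proofsec}. Invertible field theory predicts a single copy of $(c,\kappa)$ rather than two \cite{KTTW,BM,WG}; see \cite{KT} for a recent derivation of the same data from super fusion categories. This singles out the diagonal classes
\begin{equation}\label{diag}
\bigl\{[(c,\kappa,a)]\in\PDz \bigm| c^+=c^-,\ \kappa^+=\kappa^-\bigr\}.
\end{equation}
This is the set called $\Hom(\Omega_3^{spin}(BG),\bbR/\bbZ)$ in \cite{CRT}.

Let $\caR(x,y):=(-x-1,y)$. By a CRT transformation we mean an anti-linear $*$-automorphism $\varsigma$ of $\caA$ such that, for all $X\subset\bbZ^2$ and $g\in G$,
\begin{equation}\label{crt}
\begin{gathered}
\varsigma^2=\id,\qquad \varsigma(\caA_X)=\caA_{\caR X},\qquad \varsigma\Theta=\Theta\varsigma,\\
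\varsigma\beta_g^X=\beta_g^{\caR X}\varsigma,\qquad \varsigma\tau=\tau^{-1}\varsigma.
\end{gathered}
\end{equation}
Let $\caP_{SL\beta\varsigma}$ be the set of $\Phi\in\caP_{SL\beta}$ with $\varsigma(\Phi(X))=\Phi(\caR X)$ for all finite $X$. We reprove the main theorem of \cite{CRT}.

\begin{thm}[Ogata \cite{CRT}]\label{main}
If $\Phi\in\caP_{SL\beta\varsigma}$, then $\caT_\Phi$ lies in the set \eqref{diag}.
\end{thm}

\begin{rem}
In \cite{CRT} the reference state $\omega^{(0)}$ is also assumed to be $\varsigma$-invariant. We do not need this. Nor do we need the quasi-local automorphism taking $\omega^{(0)}$ to the ground state to commute with $\varsigma$.
\end{rem}

The proof in \cite{CRT}, the only earlier one we know, has three parts. It first goes through the analytic construction of \cite{2df} and makes each step compatible with $\varsigma$. It then obtains a formula for $c^+/c^-$, using an anti-unitary that exchanges left and right together with the associativity of certain unitaries $W_g^\epsilon$. Finally, a long cochain calculation removes the discrepancy between the two components.

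We keep the two ideas of the middle part and dispense with the other two parts. The first is unnecessary because the data for $\epsilon=-1$ can be \emph{defined} as the mirror image of the data for $\epsilon=+1$. The last is unnecessary after two normalizations. We make $W_g^+$ even before reflecting it, by changing the sign of one Majorana operator. We also insert a factor $i$ whenever an odd operator on the left is multiplied by an odd operator on the right. The theorem then reduces to
\[
c_R^-=\overline{c_L^+}=c_R^+.
\]
The second equality is the cancellation of the anomalies at the two ends of an interval, familiar from the Bosonic picture of Else and Nayak \cite{EN}. The factor $i$ is the usual one that makes a product of two Majorana operators self-adjoint, and it also occurs inside one of the correcting cochains of \cite{CRT}.

\section{Proof}\label{proofsec}

\paragraph{The definition of the index.}
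Nothing in this paragraph involves $\varsigma$. An automorphism is \emph{supported in} $X$ if it is a graded automorphism of $\caA_X$, extended by the identity on $\caA_{X^c}$. Automorphisms with disjoint supports commute. Fix $0<\theta<\pi/2$ and set
\[
H_L:=\{x\le-1\},\qquad H_R:=\{x\ge0\},\qquad C_\theta:=\{|y|\le|x|\tan\theta\}.
\]
For $\sigma=L,R$, let $X_\sigma^\theta$ be the truncated cone used in \cite{2df}. It is $C_\theta\cap H_\sigma$ with finitely many sites near the apex removed; which sites are removed will not matter.

The ground state of $\Phi\in\caP_{SL\beta}$ has the form $\omega=\omega^{(0)}\alpha$ with $\alpha$ quasi-local. Up to an inner automorphism, $\alpha=\alpha_L\alpha_R\Upsilon$, with $\alpha_\sigma$ supported in $H_\sigma$ and $\Upsilon$ supported outside $C_\theta$. We fix any choice of these automorphisms allowed in \cite{2df}. Let $(\caH_\sigma,\pi_\sigma)$ be the Fock representation of $\caA_{H_\sigma}$, with grading operator $\Gamma_\sigma$. Then
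\[
\pi:=(\pi_L\alpha_L\hat\otimes\pi_R\alpha_R)\circ\Upsilon
\]
is an irreducible representation on $\caH_L\otimes\caH_R$, in which $\omega$ is given by a unit vector $\Omega$. A unitary $V$ \emph{implements} an automorphism $\gamma$ if $\Ad(V)\circ\pi=\pi\circ\gamma$. Implementers are unique up to a phase, and $\Gamma:=\Gamma_L\otimes\Gamma_R$ implements $\Theta$. Hence an implementer $V$ of a graded automorphism has a definite parity $\partial V\in\{0,1\}$. Define the groups
\[
\caU_L:=\{u_L\otimes\Gamma_R^{\partial u_L}\},\qquad \caU_R:=\{\mathbb I\otimes u_R\},
\]
where $u_\sigma$ runs over the homogeneous unitaries on $\caH_\sigma$. They satisfy
\begin{equation}\label{comm}
RL=(-1)^{\partial L\,\partial R}LR,\qquad L\in\caU_L,\quad R\in\caU_R.
\end{equation}

The index is defined in \cite[Section 5]{2df} by the following four statements.
\begin{description}
\item[(a)] There is a homomorphism $a:G\to\bbZ_2$, determined by $\omega$, with the following property. For every $\theta$, $g$ and $\epsilon$ there are automorphisms $\eta_{g\sigma}^\epsilon$ supported in $X_\sigma^\theta$ such that
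\begin{equation}\label{gamma}
\gamma_g^\epsilon:=\beta_g^U\,(\eta_{gL}^\epsilon\eta_{gR}^\epsilon)^{-1}\,\tau^{-a(g)\epsilon}
\end{equation}
satisfies $\omega\gamma_g^\epsilon\simeq\omega$, that is, has an implementer $W_g^\epsilon$ \cite[Proposition 5.2, Lemma 5.7]{2df}. Any such family $(\eta_{g\sigma}^\epsilon)$ may be used.

\item[(b)] The powers of $\tau$ cancel in the product
\begin{equation}\label{xi}
\gamma_g^\epsilon\,\gamma_h^{\epsilon_g}\,(\gamma_{gh}^\epsilon)^{-1}=\xi_L^\epsilon(g,h)\,\xi_R^\epsilon(g,h),
\end{equation}
which factorizes as shown, with $\xi_\sigma^\epsilon(g,h)$ supported in $C_\theta\cap H_\sigma$. Each factor has an implementer $V_\sigma^\epsilon(g,h)\in\caU_\sigma$ \cite[Lemmas 5.6 and C.1]{2df}. (There the representation is $\pi\Upsilon^{-1}$. The implementers are the same, since $\Upsilon$ commutes with $\xi^\epsilon_\sigma(g,h)$.)

\item[(c)] There are phases $c_\sigma^\epsilon(g,h,k)$ such that \cite[Lemma 5.10]{2df}
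\begin{equation}\label{c}
\Ad(W_g^\epsilon)\bigl(V_\sigma^{\epsilon_g}(h,k)\bigr)\,V_\sigma^\epsilon(g,hk)
=c_\sigma^\epsilon(g,h,k)\,V_\sigma^\epsilon(g,h)\,V_\sigma^\epsilon(gh,k).
\end{equation}

\item[(d)] Put $b_g^\epsilon:=\partial W_g^\epsilon$ and $\kappa_\sigma^\epsilon(g,h):=\partial V_\sigma^\epsilon(g,h)$. The index is
\[
\caT_\Phi:=[(\tilde c,\kappa_R,a)],\qquad
\tilde c^{\,\epsilon}(g,h,k):=(-1)^{b_g^\epsilon\,\kappa_R^{\epsilon_g}(h,k)}\,c_R^\epsilon(g,h,k)
\]
(see \cite[Definition 5.8, Lemma 2.4]{2df}). It is independent of all choices, in particular of the $\eta_{g\sigma}^\epsilon$ and of the phases of the implementers.
\end{description}

From now on let $\Phi\in\caP_{SL\beta\varsigma}$. By (d), Theorem \ref{main} follows once we make the choices so that
\begin{equation}\label{goal}
b=0,\qquad \kappa_R^+=\kappa_R^-,\qquad c_R^+=c_R^-.
\end{equation}

\paragraph{The anti-unitary.}
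Since $\varsigma$ is anti-linear and preserves $\Phi$, it anticommutes with the generator $\delta$ of the dynamics. So the state $\omega'(A):=\overline{\omega(\varsigma(A))}$ satisfies
\[
-i\,\omega'(A^*\delta(A))=\overline{-i\,\omega\bigl(\varsigma(A)^*\delta(\varsigma(A))\bigr)}\ge0
\]
on the domain of $\delta$. It is thus a ground state, and $\omega'=\omega$ by uniqueness. Therefore $J\pi(A)\Omega:=\pi(\varsigma(A))\Omega$ defines an anti-unitary involution. If $V$ implements $\gamma$, then $JVJ$ implements $\varsigma\gamma\varsigma$. In particular $J\Gamma J$ is a multiple of $\Gamma$, so conjugation by $J$ preserves parity.

\paragraph{The choice of $W_g^\epsilon$.}
Put $Y_L:=X_L^\theta\cap\caR X_R^\theta$ and $Y_R:=\caR Y_L$. Take $\eta_{g\sigma}^+$ from (a) for an angle $\theta'<\theta$. The set $X_\sigma^{\theta'}\setminus Y_\sigma$ is finite. After an inner perturbation, which does not affect implementability, we may therefore assume that $\eta_{g\sigma}^+$ is supported in $Y_\sigma$ (Lemma \ref{finite}).

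We may also assume that $W_g^+$ is even. Indeed, let $\psi=\psi^*=\psi^{-1}$ be a Majorana operator at a site of $Y_R$ on the $x$-axis. The automorphism $\rho:=\Ad(\psi)\Theta$ changes the sign of $\psi$ and fixes all other Majorana operators. It is supported in $Y_R$, commutes with $\beta_g^U$, and has the odd implementer $\pi(\psi)\Gamma$. Replacing $\eta_{gR}^+$ by $\eta_{gR}^+\rho$ turns $\gamma_g^+$ into $\rho\gamma_g^+$, and so reverses the parity of $W_g^+$.

Now define
\[
\eta_{gL}^-:=\varsigma\eta_{gR}^+\varsigma,\qquad
\eta_{gR}^-:=\varsigma\eta_{gL}^+\varsigma,\qquad
W_g^-:=JW_g^+J.
\]
Then $\eta^-_{g\sigma}$ is supported in $Y_\sigma\subset X_\sigma^\theta$. By \eqref{crt} and \eqref{gamma} we have $\gamma_g^-=\varsigma\gamma_g^+\varsigma$, which is implemented by the even unitary $W_g^-$. So this family is allowed in (a), and $b=0$. Conjugating \eqref{xi} by $\varsigma$ and restricting to each half plane gives
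\begin{equation}\label{mirror}
\xi_L^-(g,h)=\varsigma\,\xi_R^+(g,h)\,\varsigma,\qquad
\xi_R^-(g,h)=\varsigma\,\xi_L^+(g,h)\,\varsigma.
\end{equation}

\paragraph{The choice of $V_\sigma^\epsilon$.}
For $L\in\caU_L$ and $R\in\caU_R$ of the same parity $p\in\{0,1\}$, write
\[
L\star R:=i^p\,LR.
\]
If $L',R'$ is a second such pair, of parity $q$, then $LL'$ and $RR'$ have parity $p+q-2pq\in\{0,1\}$. Hence \eqref{comm} gives
\begin{equation}\label{star}
(L\star R)(L'\star R')=i^{\,p+q-2pq}\,LL'RR'=(LL')\star(RR').
\end{equation}

The unitary
\[
D^\epsilon(g,h):=W_g^\epsilon\,W_h^{\epsilon_g}\,(W_{gh}^\epsilon)^*
\]
is even and implements \eqref{xi}. Omitting the arguments $(g,h)$, we see that $D^+$ is a multiple of $V_L^+V_R^+$. So $V_L^+$ and $V_R^+$ have the same parity $p$, and we can choose their phases so that $D^+=V_L^+\star V_R^+$. By \eqref{mirror} we may take
\[
V_L^-:=JV_R^+J,\qquad V_R^-:=JV_L^+J.
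\]
These lie in $\caU_L$ and $\caU_R$ by (b), because implementers are unique up to a phase. Both have parity $p$, so $\kappa_R^+=\kappa_R^-$. Moreover,
\[
D^-=JD^+J=(-i)^p\,V_R^-V_L^-=i^p\,V_L^-V_R^-.
\]
Thus the same factorization holds for both signs:
\begin{equation}\label{D}
D^\epsilon(g,h)=V_L^\epsilon(g,h)\star V_R^\epsilon(g,h),\qquad\epsilon=\pm1.
\end{equation}

\paragraph{Conclusion.}
We have
\begin{equation}\label{assoc}
\Ad(W_g^\epsilon)\bigl(D^{\epsilon_g}(h,k)\bigr)\,D^\epsilon(g,hk)=D^\epsilon(g,h)\,D^\epsilon(gh,k),
\end{equation}
since both sides equal $W_g^\epsilon W_h^{\epsilon_g}W_k^{\epsilon_{gh}}(W_{ghk}^\epsilon)^*$. The unitary $V_\sigma':=\Ad(W_g^\epsilon)(V_\sigma^{\epsilon_g}(h,k))$ has the parity of $V_\sigma^{\epsilon_g}(h,k)$, and it lies in $\caU_\sigma$ by \eqref{c}. By \eqref{D}, \eqref{star} and \eqref{c}, the left side of \eqref{assoc} equals
\begin{align*}
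&\bigl(V_L'\,V_L^\epsilon(g,hk)\bigr)\star\bigl(V_R'\,V_R^\epsilon(g,hk)\bigr)\\
&\qquad=c_L^\epsilon c_R^\epsilon\,
\bigl(V_L^\epsilon(g,h)V_L^\epsilon(gh,k)\bigr)\star\bigl(V_R^\epsilon(g,h)V_R^\epsilon(gh,k)\bigr)\\
&\qquad=c_L^\epsilon c_R^\epsilon\,D^\epsilon(g,h)\,D^\epsilon(gh,k),
\end{align*}
where $c_\sigma^\epsilon=c_\sigma^\epsilon(g,h,k)$. Hence $c_L^\epsilon c_R^\epsilon=1$.

Finally, conjugation by $J$ carries each unitary in \eqref{c} for $(\sigma,\epsilon)=(L,+)$ to the corresponding unitary for $(R,-)$, and it conjugates the scalar. Therefore
\[
c_R^-=\overline{c_L^+}=c_R^+.
\]
This proves \eqref{goal}, and with it Theorem \ref{main}.\qed

\appendix
\section{Removing finitely many sites from a support}

The following standard fact was used only because $\caR$ need not exchange the two truncated cones exactly.

\begin{lem}\label{finite}
Let $\eta$ be supported in an infinite set $X$, and let $F\subset X$ be finite. Then $\Ad(w)\eta$ is supported in $X\setminus F$ for some even unitary $w\in\caA_X$.
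\end{lem}

\begin{proof}
List the Majorana operators of $\caA_X$, normalized as self-adjoint unitaries, as $\psi_1,\psi_2,\dots$, beginning with those of $\caA_F$. Since $\chi:=\eta(\psi_1)$ is odd, $\|\{\chi,\psi_N\}\|\to0$ as $N\to\infty$. So for some $N>1$ the self-adjoint element $t:=\chi+\psi_N$, whose square is $2+\{\chi,\psi_N\}$, is invertible. From $t\chi=\psi_Nt$ and $t\psi_N=\chi t$ we see that
\[
w_1:=2^{-1/2}(\psi_1+\psi_N)\,t\,|t|^{-1}
\]
is an even unitary with $w_1\chi w_1^*=\psi_1$. Thus $\Ad(w_1)\eta$ fixes $\psi_1$. It therefore restricts to an automorphism of the graded commutant of $\psi_1$ in $\caA_X$, which is $C^*(\psi_2,\psi_3,\dots)$. Repeat the argument in this algebra until the generators of $\caA_F$ are exhausted.
\end{proof}

\begin{thebibliography}{KTTW}

\bibitem[BM]{BM} G.~Brumfiel and J.~Morgan, \emph{The Pontrjagin dual of 3-dimensional spin bordism}, arXiv:1612.02860.

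\bibitem[EN]{EN} D.~V.~Else and C.~Nayak, \emph{Classifying symmetry-protected topological phases through the anomalous action of the symmetry on the edge}, Phys. Rev. B \textbf{90} (2014), 235137.

\bibitem[GW]{GW} Z.-C.~Gu and X.-G.~Wen, \emph{Tensor-entanglement-filtering renormalization approach and symmetry-protected topological order}, Phys. Rev. B \textbf{80} (2009), 155131.

\bibitem[KTTW]{KTTW} A.~Kapustin, R.~Thorngren, A.~Turzillo and Z.~Wang, \emph{Fermionic symmetry protected topological phases and cobordisms}, arXiv:1406.7329.

\bibitem[KT]{KT} K.~Kawasumi and Y.~Tachikawa, \emph{Fermionic anomalies in 1+1 dimensions from a categorical point of view}, arXiv:2611.35862.

\bibitem[O1]{2df} Y.~Ogata, \emph{An invariant of symmetry protected topological phases with on-site finite group symmetry for two-dimensional Fermion systems}, Commun. Math. Phys. \textbf{395} (2022), 405--457; arXiv:2110.04672.

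\bibitem[O2]{CRT} Y.~Ogata, \emph{2-d Fermionic SPT with CRT symmetry}, arXiv:2212.09038.

\bibitem[WG]{WG} Q.-R.~Wang and Z.-C.~Gu, \emph{Construction and classification of symmetry protected topological phases in interacting fermion systems}, arXiv:1811.00536.

\end{thebibliography}

\end{document}
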